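\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dS}{\mathbb{S}_1^{n+1}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title{A sharp scalar curvature estimate for complete spacelike
hypersurfaces in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete spacelike hypersurface of dimension $n\geq3$ in de Sitter
space is compact if its scalar curvature is at least $(n-1)(n-2)$. The constant is
sharp. This answers a question of H.~Li on hypersurfaces of constant scalar
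curvature. We also show that nonnegative scalar curvature forces the hypersurface
to be properly embedded.
\end{abstract}

Goddard \cite{Go} conjectured that complete spacelike hypersurfaces of constant
mean curvature $H$ in the unit de Sitter space $\dS$ are totally umbilical. This
is false in general. It was proved by Akutagawa \cite{Ak} when $n^2H^2<4(n-1)$, by
Akutagawa and Ramanathan \cite{Ra} for surfaces with $H^2\leq1$, and by Montiel
\cite{Mo} in the compact case. Compact hypersurfaces of constant scalar curvature
were then studied by Zheng \cite{Zh}, Li \cite{Li}, Cheng-Ishikawa \cite{CI} and
Aledo-Al\'{\i}as-Romero \cite{AAR}. Here we settle the problem for the complete case
that was posed in \cite{Li}.

Let $f\colon M^n\to\dS$, $n\geq3$, be a spacelike hypersurface. Throughout, $M^n$ is
connected and $R$ is its scalar curvature divided by $n(n-1)$. Li showed that $f$ is
totally umbilical if $M^n$ is compact and $R$ is a constant with
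\begin{equation}\label{range}
\frac{n-2}{n}\leq R\leq1,
\end{equation}
and asked whether completeness is enough. Camargo, Chaves and Sousa \cite{CCS} gave a
positive answer when the mean curvature is bounded. Hu, Scherfner and Zhai
\cite{HSZ} treated hypersurfaces with two distinct principal curvatures. As far as we
know, the general case has remained open. In Akutagawa's range the Gauss equation gives
a positive lower bound for the Ricci curvature, so that Myers' theorem applies. In
contrast, (\ref{range}) gives no lower bound for the Ricci curvature at all.

We show that the conclusion of Myers' theorem holds nevertheless, and that $R$ need
not be constant. The following is derived from an estimate for the principal
curvatures, namely Corollary~\ref{pct} in Section~3.

\begin{theorem}\label{one}
Let $f\colon M^n\to\dS$, $n\geq3$, be a complete spacelike hypersurface with
$R\geq(n-2)/n$ everywhere. Then $M^n$ is compact and diffeomorphic to $\Sp^n$. If in
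addition $R$ is constant and $R\leq1$, then $f$ is totally umbilical.
\end{theorem}

The bound is optimal, since the hyperbolic cylinders
$\Hy^1(\sinh a)\times\Sp^{n-1}(\cosh a)$, $a>0$, have $R=(n-2)/(n\cosh^2a)$.
Below the bound the hypersurface may be noncompact, but it is still very restricted.

\begin{theorem}\label{two}
Let $f\colon M^n\to\dS$, $n\geq3$, be a complete spacelike hypersurface with $R\geq0$.
Then $f$ is a proper embedding. Its image is a graph in $\dS\cong\R\times\Sp^n$ over a
domain of $\Sp^n$ whose complement has Hausdorff dimension at most $(n-2)/2$.
\end{theorem}

Our starting point is the method of Al\'{\i}as, Dajczer and Rigoli \cite{ADR}. They
estimate higher order mean curvatures through the Hessian of a Lorentzian distance
function near its infimum. To find suitable points they use an Omori-Yau principle,
which requires a lower bound for the sectional curvature of $M^n$. No such bound is
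available here. We therefore send the object from which distance is measured to
infinity, and apply a maximum principle in the parameter of that motion. This works for
hypersurfaces that go to future infinity inside a half of $\dS$. In the last section
we reduce the complete case to that one, by means of the Liouville theorem of Schoen and
Yau for conformal immersions into the sphere.

\section{A maximum principle with a parameter}

This section contains an elementary substitute for the Omori-Yau principle. Let
$T(q,s)$ be a smooth function on $M^n\times[s_0,+\infty)$, where $M^n$ is a Riemannian
manifold. We write $\nabla$ and $\Hess$ for derivatives along $M^n$ and a subscript
for derivatives in $s$. Given $\epsilon\in\R$, consider at a point $(q,s)$ the
condition
\begin{equation}\label{psd}
\Hess T(X,X)+2x\<\nabla T_s,X\>+x^2(T_{ss}+\epsilon)\geq0
\quad\text{for all }X\in T_qM,\ x\in\R .
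\end{equation}

\begin{theorem}\label{mp}
Assume that $T(q,s)\to+\infty$ as $q\to\infty$, locally uniformly in $s$, and that
$t(s)=\min_MT(\cdot,s)$ is positive and bounded. Then one of the following holds:
\begin{itemize}
\item[(a)] There is a point $(q,s)$ with $T(q,s)=t(s)$ at which (\ref{psd}) holds for
some $\epsilon<0$.
\item[(b)] There are points $(q_j,s_j)$ with $T(q_j,s_j)=t(s_j)$ at which (\ref{psd})
holds for $\epsilon=1/j$, and such that $t(s_j)\to t_*>0$ and $T_s(q_j,s_j)\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $t$ is continuous. Suppose first that it is not concave. Then on some
interval $[a,b]$ it goes below the affine function $l$ that has the same values at the
endpoints. Set
$$
\psi(s)=l(s)+\eta(s-a)(s-b).
$$
For small $\eta>0$ the function $t-\psi$ is still negative somewhere in $[a,b]$, so
it has an interior minimum $s$. If $q$ minimizes $T(\cdot,s)$, then $T-\psi$ has a
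local minimum at $(q,s)$. This gives (a) with $\epsilon=-2\eta$.

Suppose now that $t$ is concave. Being positive and bounded on a half-line, it is
nondecreasing, it has a limit $t_*>0$, and its one-sided derivatives tend to zero. The
function $t(s)+s^2/2j$ grows quadratically, so it is not concave on $[s_0+j,+\infty)$.
The previous argument applied to $T+s^2/2j$ yields a point $(q_j,s_j)$ with
$s_j>s_0+j$ and $T(q_j,s_j)=t(s_j)$ at which (\ref{psd}) holds for $\epsilon=1/j$.
Since $T(q_j,\cdot)$ touches $t$ from above at $s_j$, the number $T_s(q_j,s_j)$ lies
between the one-sided derivatives of $t$ at $s_j$. Hence it tends to zero.
\end{proof}

\section{The proper case}

Let $\mathbb{L}^{n+2}=\R\times\R^{n+1}$ be Minkowski space, the first factor being
timelike, and let $\dS=\{x:\<x,x\>=1\}$. Let $f\colon M^n\to\dS$ be a spacelike
hypersurface with future-directed unit normal $N$. We define the shape operator by
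$dN=df\circ A$ and denote its eigenvalues by $\lambda_1\leq\dots\leq\lambda_n$. The
$k$-mean curvature is given by $\binom nkH_k=S_k$, where $S_k$ is the $k$-th elementary
symmetric function of the $\lambda_i$, and $H=H_1$. The Gauss formula and the Gauss
equation give
\begin{equation}\label{gauss}
\Hess f(X,Y)=-\<X,Y\>f+\<AX,Y\>N\qquad\text{and}\qquad R=1-H_2 .
\end{equation}
We always write
$$
f=\Big(\tan\tau,\frac{\Pi}{\cos\tau}\Big),\qquad
\tau\colon M^n\to(-\pi/2,\pi/2),\quad\Pi\colon M^n\to\Sp^n .
$$

The next result compares $f$ with the hypersurfaces whose principal curvatures are
$\theta,\dots,\theta,1/\theta$. These are the hyperbolic cylinders if
$\theta=\tanh a<1$, and the flat umbilical hypersurfaces if $\theta=1$.

\begin{theorem}\label{proper}
Let $f\colon M^n\to\dS$ be a noncompact spacelike hypersurface such that
$\tau(q)\to\pi/2$ as $q\to\infty$. Assume that $\<f,(1,\xi)\><0$ on $M^n$ for some
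$\xi\in\Sp^n$. Then there are $\theta\in(0,1]$ and a sequence $\{q_j\}$ in $M^n$ such
that
\begin{equation}\label{est}
\liminf_{j\to\infty}\lambda_1(q_j)\geq\theta\qquad\text{and}\qquad
\liminf_{j\to\infty}\lambda_n(q_j)\geq\frac1\theta .
\end{equation}
\end{theorem}

\begin{proof}
For $s\geq0$ consider the unit timelike vector
$$
p(s)=(\cosh s,\sinh s\,\xi)=e^{-s}(1,0)+\sinh s\,(1,\xi)
$$
and define $T$ by $\sinh T(q,s)=-\<f(q),p(s)\>$. Thus $T(\cdot,s)$ is the signed
Lorentzian distance to the totally geodesic sphere $\dS\cap p(s)^\perp$. We have
$$
\sinh T=e^{-s}\tan\tau-\sinh s\,\<f,(1,\xi)\>\geq e^{-s}\tan\tau .
$$
Hence $T\to+\infty$ as $q\to\infty$, locally uniformly in $s$. The set $\{\tau\leq0\}$
is compact, so $-\<f,(1,\xi)\>$ is bounded below on it by a positive constant. It
follows that $t(s)=\min_MT(\cdot,s)$ is positive on some half-line $[s_0,+\infty)$.

We compute at a point $(q,s)$ with $s\geq s_0$ and $T(q,s)=t(s)$. Set
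$\vartheta=\tanh T$. Since $\nabla T=0$, the vector $p$ is orthogonal to $T_qM$, and so
$p=-\sinh T\,f+\cosh T\,N$. From (\ref{gauss}) we get
\begin{equation}\label{hess}
\Hess T(X,X)=\<AX,X\>-\vartheta\|X\|^2 .
\end{equation}
In particular $\lambda_1\geq\vartheta$. If $t$ is unbounded, this already gives
(\ref{est}) with $\theta=1$. From now on we assume that $t$ is bounded.

The unit spacelike vector $p'$ is orthogonal to $p$ and satisfies
$\<p',f\>=-T_s\cosh T$. Therefore $\<p',N\>=-T_s\sinh T$, and the component of $p'$
tangent to $M^n$ has squared length $1-T_s^2$. That component equals
$-\cosh T\,\nabla T_s$. Using also $p''=p$, we obtain
\begin{equation}\label{der}
\|\nabla T_s\|^2=(1-\vartheta^2)(1-T_s^2)\qquad\text{and}\qquad
T_{ss}=\vartheta(1-T_s^2).
\end{equation}
Suppose that (\ref{psd}) holds at the point. Then $T_{ss}+\epsilon\geq0$. Take a unit
vector $X$ with $\<\nabla T_s,X\>=\|\nabla T_s\|$. The discriminant of (\ref{psd}) is
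nonpositive, so (\ref{hess}) and (\ref{der}) give
\begin{equation}\label{key}
(\lambda_n-\vartheta)\big(\vartheta(1-T_s^2)+\epsilon\big)\geq(1-\vartheta^2)(1-T_s^2).
\end{equation}

We now apply Theorem \ref{mp}. In case (a) we have $\vartheta(1-T_s^2)\geq-\epsilon>0$.
Dropping $\epsilon$ from (\ref{key}) and dividing by $1-T_s^2$ yields
$\lambda_n\geq1/\vartheta$. Thus (\ref{est}) holds for a constant sequence. In case (b)
we have $\vartheta\to\theta=\tanh t_*>0$, $T_s\to0$ and $\epsilon\to0$. Then (\ref{key})
gives
$$
\liminf_{j\to\infty}\lambda_n(q_j)\geq\theta+\frac{1-\theta^2}{\theta}=\frac1\theta ,
$$
and (\ref{est}) follows.
\end{proof}

\section{The complete case}

A complete spacelike hypersurface of $\dS$ need not be embedded or proper. An example is
the universal covering of $\Hy^{n-1}(\sinh a)\times\Sp^1(\cosh a)$. To exclude this
behavior when $R\geq0$ we use the following Liouville theorem. It is due to Schoen and
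Yau \cite{SY}, who needed extra assumptions in low dimensions. These were removed by
Chodosh-Li \cite{CL} and Lesourd-Unger-Yau \cite{LUY}; the statement below can be found
in \cite{CL}.

\begin{theorem}\label{liouville}
Let $(M^n,g)$, $n\geq3$, be a complete connected Riemannian manifold with nonnegative
scalar curvature. Then every conformal immersion of $(M^n,g)$ into $\Sp^n$ is injective.
\end{theorem}

The metric induced by $f$ is not conformally flat in general, so we build another one.
The construction is modeled on the metric of Kulkarni and Pinkall \cite{KP}, but it
uses only the round discs determined by points of the hypersurface. The relation
between flat conformal structures and de Sitter geometry was developed by Scannell
\cite{Sc}; see also \cite{ABBZ}, where it provides barriers for the mean curvature.

In what follows $f\colon M^n\to\dS$ is a complete spacelike hypersurface and $n\geq3$.
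Let $g_0$ be the pull-back by $\Pi$ of the metric of $\Sp^n$. The metric induced by $f$
is $(g_0-d\tau^2)/\cos^2\tau$. Hence $\Pi$ is a local diffeomorphism and
\begin{equation}\label{lip}
\|d\tau\|_{g_0}<1 .
\end{equation}
If $M^n$ is compact, then $\Pi$ is a covering map and therefore a diffeomorphism. Until
the end of the proof of Theorem \ref{two} we assume that $M^n$ is noncompact. Unless
otherwise stated, lengths, balls $B(q,\rho)$, the distance $d$, the exponential map and
the Laplacian $\Delta$ refer to $g_0$.

Along a divergent path of finite length $\tau$ has a limit. By completeness of the
induced metric this limit is $\pm\pi/2$. Let $d_\pm(q)$ be the infimum of the lengths of
the divergent paths from $q$ along which $\tau\to\pm\pi/2$, and set
$\delta=\min\{d_+,d_-\}$. Each of $d_\pm$ is either identically $+\infty$ or finite and
$1$-Lipschitz, and $d_\pm\geq\pi/2\mp\tau$.

By the local Hopf-Rinow theorem, the closed balls about $q$ of radius less than
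$\delta(q)$ are compact, and their points are joined to $q$ by minimizing geodesics. As
$g_0$ has curvature one, no geodesic minimizes beyond length $\pi$. Since $M^n$ is
noncompact, it follows that $\delta\leq\pi$. Moreover, for $\rho\leq\delta(q)$ the map
$\Pi$ sends $B(q,\rho)$ diffeomorphically onto the spherical cap of radius $\rho$ about
$\Pi(q)$, preserving the distance to the center.

\begin{lemma}\label{ends}
One of the functions $d_+$ and $d_-$ is identically $+\infty$.
\end{lemma}

\begin{proof}
Suppose that both are finite. Along a divergent path of finite length with
$\tau\to\pi/2$ we have $d_+\to0$ and $\liminf d_-\geq\pi$. The same holds with the signs
reversed. Hence there is a point $q$ with $d_+(q)=d_-(q)=\rho\leq\pi$. Paths that almost
realize $d_\pm(q)$ show that $\tau$ has supremum $\pi/2$ and infimum $-\pi/2$ on
$B(q,\rho)$.

The function $h=\tau\circ\exp_q$ is $1$-Lipschitz on the Euclidean ball of radius
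$\rho$ in $T_qM$. Thus it extends to the closed ball, and $h(v_\pm)=\pm\pi/2$ at two
boundary points $v_\pm$. If $\rho\leq\pi/2$, we integrate (\ref{lip}) along the two
radii and get $\pi<2\rho\leq\pi$. If $\rho>\pi/2$, we use that the geodesic sphere of
radius $\rho'<\rho$ has intrinsic diameter $\pi\sin\rho'$. Letting $\rho'\to\rho$ we get
$\pi\leq\pi\sin\rho<\pi$. Both cases are impossible.
\end{proof}

Time reversal is an isometry of $\dS$ that interchanges $d_+$ and $d_-$. Hence we may
assume that $\delta=d_+$, and then
\begin{equation}\label{rdelta}
0<r\leq\delta,\qquad\text{where } r=\pi/2-\tau<\pi .
\end{equation}
Set $D_q=B(q,r(q))$ and $\ell=(1,\Pi)\colon M^n\to\mathbb{L}^{n+2}$. We define a
continuous function $k$ on $M^n\times M^n$ by
$$
k(q,y)=\frac{\cos d(q,y)-\cos r(q)}{\sin r(q)}=\<f(q),\ell(y)\>\quad\text{if }y\in D_q,
$$
and $k(q,y)=0$ otherwise. Finally, let
$$
W(y)=\sup_{q\in M}k(q,y)\geq k(y,y)>0 .
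$$
Since $k(q,\cdot)^{-2}g_0$ is the hyperbolic metric of the cap $D_q$, the metric
$W^{-2}g_0$ is the infimum of these hyperbolic metrics.

\begin{lemma}\label{complete}
For every compact $K\subset M^n$ the set $\{q:D_q\cap K\neq\emptyset\}$ is relatively
compact. In particular, the supremum defining $W$ is attained and $W$ is continuous.
Moreover, the metric $W^{-2}g_0$ is complete.
\end{lemma}

\begin{proof}
Let $2\eta=\min_K\delta$ and $y\in D_q\cap K$. Let $\gamma$ be the unit speed minimizing
geodesic from $y$ to $q$. Its length is less than $\delta(q)$. As $\delta$ is
$1$-Lipschitz, we have
$$
\delta(\gamma(s))\geq\max\{s,2\eta-s\}\geq\eta .
$$
Thus $q$ is joined to $K$ inside $\{\delta\geq\eta\}$ by a path of length at most $\pi$.
The closed $\eta/2$-neighborhood of a compact subset of $\{\delta\geq\eta\}$ is compact.
Using this fact a finite number of times gives the first assertion.

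We need an observation on two caps $D_q$ and $D_{q'}$ that meet. The intersection of two
open caps in $\Sp^n$ is connected. Hence the inverses of $\Pi|_{D_q}$ and
$\Pi|_{D_{q'}}$ agree on $\Pi(D_q)\cap\Pi(D_{q'})$, and $\Pi$ is injective on
$D_q\cup D_{q'}$. Furthermore,
\begin{equation}\label{cover}
\Pi(D_q)\cup\Pi(D_{q'})\neq\Sp^n ,
\end{equation}
since otherwise $D_q\cup D_{q'}$ would be open and compact in $M^n$.

Now fix $y$ and choose $q$ with $W(y)=k(q,y)$. The vector $e=\ell(y)/W(y)-f(q)$ is unit
timelike, future-directed and orthogonal to $f(q)$. Set $b=-\<e,\ell\>>0$, so that
$b(y)=W(y)$. Take new orthonormal coordinates in $\mathbb{L}^{n+2}$ in which $e=(1,0)$
and $f(q)=(0,\omega_0)$. In these coordinates $\ell/b=(1,\omega)$ for a map
$\omega\colon M^n\to\Sp^n$ with $\omega(y)=\omega_0$. This map is an isometry of
$(D_q,b^{-2}g_0)$ onto the open hemisphere centered at $\omega_0$.

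We claim that $W\leq5b$ on $D_q$. Let $D_{q'}$ meet $D_q$ and write $f(q')=(a_0,a)$,
where $|a|^2=1+a_0^2$. On $D_{q'}$ we have
$$
k(q',\cdot)/b=a\cdot\omega-a_0\leq\sqrt{1+a_0^2}-a_0 .
$$
So it suffices to show that $a_0\geq-2$, and we may assume that $a_0<0$. First,
$$
a\cdot\omega_0-a_0\leq1 .
$$
Indeed, if the left-hand side is positive, then $y\in D_{q'}$ by the observation, and
the inequality says that $k(q',y)\leq W(y)$. Second, $a\cdot\omega_0\geq-1$. Otherwise
the component $a^\perp$ of $a$ orthogonal to $\omega_0$ would satisfy $|a^\perp|<|a_0|$.
Then $a\cdot z\geq-|a^\perp|>a_0$ for every unit vector $z$ with $z\cdot\omega_0\leq0$,
which contradicts (\ref{cover}). The two inequalities give $a_0\geq-2$, and the claim
follows.

By the claim, every divergent path starting at $y$ has length at least $\pi/10$ in the
metric $W^{-2}g_0$. Since $y$ is arbitrary, this applies to every tail of the path.
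Hence its length is infinite.
\end{proof}

The next lemma is where the curvature hypothesis is used. Inequality (\ref{schouten})
in its proof is a one-sided form of the relation between principal curvatures and the
Schouten tensor found in \cite{EGM} for hypersurfaces of hyperbolic space.

\begin{lemma}\label{visc}
Assume that $R\geq0$. Let $\psi$ be a smooth function near $y_0\in M^n$ with
$\psi\geq W$ and $\psi(y_0)=W(y_0)$. Then $\hat g=\psi^{-2}g_0$ has nonnegative scalar
curvature at $y_0$.
\end{lemma}

\begin{proof}
The map $Z=\ell/\psi$ is an isometric immersion of $\hat g$ into the future light cone
of $\mathbb{L}^{n+2}$. Let $Z^*$ be its null normal field with $\<Z,Z^*\>=-1$.
Differentiating $\<Z,Z\>=0$ twice shows that
$$
\Hess_{\hat g}Z=\hat g\,Z^*-\sigma Z
$$
for a symmetric bilinear form $\sigma$. By the Gauss equation, the scalar curvature of
$\hat g$ is $2(n-1)\Tr\sigma$.

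Choose $q_0$ with $W(y_0)=k(q_0,y_0)$. The function $F(q,y)=\<f(q),Z(y)\>$ has a local
maximum at $(q_0,y_0)$, with value $1$. Its derivative in $q$ vanishes there, so
$Z(y_0)$ lies in the plane spanned by $f(q_0)$ and $N(q_0)$. Hence $Z=f+N$ at that
point. Its derivative in $y$ also vanishes, so $dZ(T_{y_0}M)$ is orthogonal to $f$ as
well as to $Z$. Therefore
$$
dZ(T_{y_0}M)=df(T_{q_0}M)\qquad\text{and}\qquad Z^*=\tfrac12(N-f).
$$
We identify both tangent spaces with this Euclidean subspace of $\mathbb{L}^{n+2}$. By
(\ref{gauss}), the nonpositivity of the Hessian of $F$ reads
$$
\<(I+A)X,X\>-2\<X,Y\>+\sigma(Y,Y)+\tfrac12\|Y\|^2\geq0\quad\text{for all }X,Y .
$$
This forces $I+A$ to be positive definite. Taking $X=(I+A)^{-1}Y$ we obtain
\begin{equation}\label{schouten}
\sigma\geq(I+A)^{-1}-\tfrac12I .
\end{equation}
Let $E_k$ be the normalized elementary symmetric functions of the positive numbers
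$1+\lambda_i$. Newton's inequalities and $H_2=1-R\leq1$ yield
$$
\frac1n\Tr(I+A)^{-1}=\frac{E_{n-1}}{E_n}\geq\frac{E_1}{E_2}
=\frac{1+H}{1+2H+H_2}\geq\frac12 .
$$
Hence $\Tr\sigma\geq0$.
\end{proof}

Set $c=n(n-2)/4$ and $v=W^{-(n-2)/2}$. Recall that for a smooth positive function $m$
the scalar curvature of $m^{4/(n-2)}g_0$ has the sign of $cm-\Delta m$. We smooth $v$ by
the patching method of Richberg \cite{Ri}.

\begin{lemma}\label{smooth}
If $R\geq0$, there is a smooth function $m\geq v$ on $M^n$ with $\Delta m\leq cm$.
\end{lemma}

\begin{proof}
By Lemma \ref{complete}, $v$ is locally the minimum of a family of smooth functions that
is bounded in $C^2$. Thus $v$ is locally semiconcave. By Alexandrov's theorem it has a
second order Taylor expansion almost everywhere, and the singular part of the measure
$\Delta v$ is nonpositive. At a point with such an expansion, the Taylor polynomial
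minus any small positive definite quadratic form touches $v$ from below. Lemma
\ref{visc} then gives $\Delta v\leq cv$ at that point. Consequently $\Delta v\leq cv$ in
the sense of distributions.

Take a locally finite family of small balls $B_i$, and concentric balls
$B_i'\Subset B_i$ that cover $M^n$. Choose smooth functions $\chi_i\colon M^n\to[-1,1]$
equal to $-1$ on $B_i'$ and to $1$ near $\partial B_i$. Choose $0<\eta_i\leq1/4$ with
$\eta_i|\Delta\chi_i|\leq c/8$ on $B_i$. Identify a neighborhood of $\bar B_i$ with an
open subset of $\Sp^n$. Averaging $v$ over rotations close to the identity, against a
smooth density, we get a smooth function $v_i$ on $B_i$ with
$$
\Delta v_i\leq cv_i\qquad\text{and}\qquad|v_i-v|<\eta_i/2 .
$$
Then $h_i=v_i+1+\eta_i\chi_i$ satisfies $\Delta h_i\leq c(v+1/4)$. Let $\nu_i$ be a
probability measure with smooth density supported in $(-\eta_i/2,\eta_i/2)$, and define
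$$
m(y)=\int\min_{i\,:\,y\in B_i}\big(h_i(y)+x_i\big)\prod_{i\,:\,y\in B_i}d\nu_i(x_i).
$$
For $|x_i|<\eta_i/2$ we have $h_i+x_i<v+1$ on $B_i'$ and $h_i+x_i>v+1$ near
$\partial B_i$. So the index $i$ does not affect the minimum near $\partial B_i$. It
follows that locally $m=\Phi(h_{i_1},\dots,h_{i_l})$, where $\Phi$ is smooth and concave
and its partial derivatives are nonnegative with sum $1$. Hence $m$ is smooth and
$\Delta m\leq c(v+1/4)$. On the other hand $h_i+x_i\geq v+1-2\eta_i$, and therefore
$m\geq v+1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemmas \ref{complete} and \ref{smooth}, the metric $m^{4/(n-2)}g_0$ is smooth and
complete and has nonnegative scalar curvature. The map $\Pi$ is conformal for this
metric, so it is injective by Theorem \ref{liouville}. We identify $M^n$ with the domain
$\Pi(M)$ and set $\Lambda=\Sp^n\setminus\Pi(M)$. Then $\delta$ is the spherical distance
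to $\Lambda$, and (\ref{rdelta}) gives
\begin{equation}\label{future}
\tau(q)\to\pi/2\quad\text{as }q\to\infty .
\end{equation}
Thus $f$ is a proper embedding onto a graph.

The dimension bound is obtained by potential theory, as in the analogous estimate of
\cite{SY}. By (\ref{future}) we have $\max r<\pi$. Hence, for $y\in D_q$,
$$
k(q,y)\leq C\big(r(q)-d(q,y)\big)\leq C\delta(y),
$$
and so $m\geq(C\delta)^{-(n-2)/2}$. Therefore $m_j=\min\{m,j\}$, extended by $j$ on
$\Lambda$, is continuous on $\Sp^n$ and constant near $\Lambda$. Moreover,
$\mu_j=(c-\Delta)m_j$ is a nonnegative measure. The Green function of $c-\Delta$ on
$\Sp^n$ is comparable to $d^{2-n}$, where now $d$ is the distance of $\Sp^n$. Since the
$m_j$ are uniformly bounded on a small ball in $M^n$, the masses of the $\mu_j$ are
bounded. Let $\mu$ be a weak limit of a subsequence. Averaging $m_j$ over the spherical
ball $B(\xi,\rho)$ with $\xi\in\Lambda$, and letting $j\to\infty$, we find
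$$
\rho^{-(n-2)/2}\leq C'\int_{\Sp^n}\max\{\rho,d(\xi,z)\}^{2-n}\,d\mu(z).
$$
Let $(n-2)/2<\alpha<n-2$. If $\rho^{-\alpha}\mu(B(\xi,\rho))$ were bounded as
$\rho\to0$, the right-hand side would be $O(\rho^{\alpha+2-n})$, which is impossible.
So the finite measure $\mu$ has infinite upper $\alpha$-density at every point of
$\Lambda$. By Vitali's covering lemma, $\Lambda$ has zero $\alpha$-dimensional Hausdorff
measure.
\end{proof}

We can now combine Theorems \ref{two} and \ref{proper}.

\begin{corollary}\label{pct}
Let $f\colon M^n\to\dS$, $n\geq3$, be a complete noncompact spacelike hypersurface with
$R\geq0$. Then, up to time reversal, (\ref{est}) holds for some $\theta\in(0,1]$ and
some sequence $\{q_j\}$. In particular,
\begin{equation}\label{hk}
\sup_MH_k\geq\frac{k\,\theta^{k-2}+(n-k)\,\theta^k}{n},\qquad1\leq k\leq n .
\end{equation}
\end{corollary}

\begin{proof}
We keep the notation above. The set $\Lambda$ is nonempty; take $\xi\in\Lambda$.
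Integrating (\ref{lip}) along a shortest arc from $q$ to $\Lambda$, and using
(\ref{future}), we get $r(q)<\delta(q)\leq d(q,\xi)$. Hence
$$
\<f(q),(1,\xi)\>=\frac{\cos d(q,\xi)-\cos r(q)}{\sin r(q)}<0 ,
$$
and Theorem \ref{proper} applies. The right-hand side of (\ref{hk}) is the value of
$H_k$ at $(\theta,\dots,\theta,1/\theta)$. So (\ref{hk}) follows from (\ref{est}),
because $H_k$ is increasing in each principal curvature when all of them are positive.
\end{proof}

\begin{remark}
The products $\Hy^k(\sinh a)\times\Sp^{n-k}(\cosh a)$ are graphs over
$\Sp^n\setminus\Sp^{k-1}$, and they have $R>0$ if $k<n/2$ and $a$ is large. Thus every
integer dimension below $(n-2)/2$ occurs in Theorem \ref{two}. For $n=2$ both Theorems
\ref{one} and \ref{two} fail, as shown by the universal covering of the flat cylinder
$\Hy^1(\sinh a)\times\Sp^1(\cosh a)$.
\end{remark}

Once compactness is known, the last assertion of Theorem \ref{one} is Li's theorem. We
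recall its short proof, following \cite{AAR} and \cite{Li}.

\begin{proof}[Proof of Theorem \ref{one}]
If $M^n$ were noncompact, then (\ref{hk}) with $k=2$ would give
$$
\inf_MR=1-\sup_MH_2\leq\frac{n-2}{n}\,(1-\theta^2)<\frac{n-2}{n},
$$
contrary to the hypothesis. Hence $M^n$ is compact and $\Pi$ is a diffeomorphism.

Now let $H_2=1-R\geq0$ be constant. All operators below refer to the induced metric.
Suppose first that $H_2>0$. Since $H^2\geq H_2$, we may assume after a time reversal
that $H>0$. Set $u=-\<f,(1,0)\>$ and $w=-\<N,(1,0)\>>0$. The Newton tensors, given by
$P_0=I$ and $P_k=S_kI-AP_{k-1}$, are divergence free, and (\ref{gauss}) yields
$$
\operatorname{div}(P_k\nabla u)=(n-k)\binom nk\,(H_{k+1}w-H_ku).
$$
Integrating for $k=0$ and $k=2$, we obtain
$$
\int_M(HH_2-H_3)\,w=0 .
$$
By Newton's inequalities $H_3\leq H_2^2/H\leq HH_2$. Hence $H^2=H_2$ everywhere, that
is, $f$ is totally umbilical.

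Finally, suppose that $H_2=0$. Then $S_1^2=\|A\|^2$, and so
$\|\nabla S_1\|\leq\|\nabla A\|$ and $S_1\Tr A^3\leq\|A\|^4$. The integrated Simons
formula gives
\begin{align*}
0&=\int_M\Big(\|\nabla A\|^2-\|\nabla S_1\|^2+n\|A\|^2-S_1^2+\|A\|^4-S_1\Tr A^3\Big)\\
&\geq(n-1)\int_M\|A\|^2 .
\end{align*}
Therefore $f$ is totally geodesic.
\end{proof}

\end{document}
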